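\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremX}{Theorem}
\renewcommand{\thetheoremX}{\Alph{theoremX}}
\newtheorem{corollaryX}[theoremX]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbf{D}_0}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Op}{\mathbf{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qd}{\boldsymbol{\varepsilon}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
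\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ON}{O'\!N}

\title{The Structure of Quasirandom Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the least degree of a nontrivial complex representation of a finite group $G$.
We prove that if $D>196883$ and $|G|\leq(2D)^{\sqrt{6D}}$, then $G$ is a central product of
extensions of $p$-groups by semisimple groups of Lie type in the same characteristic $p$.
None of the three constants can be improved.
We also find the best constant in the converse part of the structure theorem of Barbieri and Sabatini,
extend their classification of $\varepsilon$-quasirandom groups from $\varepsilon=\frac15$ to $\varepsilon=\frac16$,
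and determine the limit values of $\log D/\log|G|$.
\end{abstract}

\maketitle

\section{Introduction}

When a finite group has no nontrivial representation of small degree,
its large subsets multiply as if they had been chosen at random.
Gowers \cite{Gow08} called such groups \emph{quasirandom}.
The property is one of the inputs in the method of Bourgain and Gamburd for proving expansion
\cite{BG08,BGGT15}, and Nikolov and Pyber \cite{NP11} related it to product decompositions
and to subgroups of small index.
These applications ask for the following quantitative form.

\begin{definition}
For a nontrivial finite group $G$, let $\D(G)$ be the least degree of a nontrivial irreducible
complex representation of $G$. Given $\varepsilon>0$, the group $G$ is
\emph{$\varepsilon$-quasirandom} if $\D(G)\geq|G|^{\varepsilon}$.
\end{definition}

Barbieri and Sabatini \cite[Theorem A]{BS25} proved that a large $\varepsilon$-quasirandom group,
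modulo its solvable radical $\Sol(G)$, is a direct product of boundedly many simple groups of Lie type
of bounded rank. They remarked that $\D(G)\geq c\log|G|$ already forces a direct product of simple groups.
Their theorem bounds the order of the radical but does not describe it.
Later Sabatini \cite[Section 2]{Sab26} showed that $\Sol(G)$ has derived length at most $2/\varepsilon$.

Our first result describes the whole group, radical included, and finds the range in which this is possible.
We call a group \emph{semisimple} if it is a central product of quasisimple groups,
and we write $\Fit(G)$ for the Fitting subgroup.

\begin{theoremX}\label{thm:A}
Let $G$ be a nontrivial finite group and $D=\D(G)$. Suppose that
\[ D>196883 \qquad\text{and}\qquad |G|\leq(2D)^{\sqrt{6D}} . \]
Then $G$ is a central product of perfect normal subgroups $X_p$, indexed by primes,
such that $X_p/\Op_p(X_p)$ is semisimple and all its components are of Lie type in characteristic $p$.
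Moreover, $G/\Fit(G)$ is semisimple.

The conclusion fails for the Monster, which has $D=196883$,
and for a sequence of groups with $D\to\infty$ and $|G|=((2+o(1))D)^{\sqrt{6D}}$.
\end{theoremX}

In terms of the order, the threshold is $\D(G)\sim\frac1{24}(\log|G|/\log\log|G|)^2$,
far below any power of $|G|$. A version valid for every $D$ is Theorem \ref{thAllD}.
For linear groups of bounded degree, descriptions of this shape come from a theorem of Weisfeiler
(see \cite{EMPS}); here no linearity is assumed.
For $\varepsilon$-quasirandom groups we obtain the following.

\begin{corollaryX}\label{cor:B}
Let $G$ be $\varepsilon$-quasirandom, with $|G|^\varepsilon>\max\{196883,\frac1{6\varepsilon^2}\}$.
Then $G$ is as in Theorem \ref{thm:A}, and $G/\Sol(G)$ has fewer than $\frac1{3\varepsilon}$ simple factors.
The nilpotency class of $\Fit(G)$ is less than $2/\varepsilon$,
and the derived length of $\Sol(G)$ is less than $\log_2(1/\varepsilon)+3$.
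\end{corollaryX}

The bound on the derived length is optimal up to an additive constant,
and the bound on the class up to a constant factor (Remark \ref{remCong}).

In the converse direction, \cite[Theorem A]{BS25} shows that a perfect group $G$ is
$\frac{\varepsilon^2}3$-quasirandom if $G/\Sol(G)$ is $\varepsilon$-quasirandom,
$|G/\Sol(G)|\geq|G|^\varepsilon$, and $G$ is large enough.
The proof uses \cite[Lemma 4.10]{EMPS}, and it actually gives $\frac{\varepsilon^2}2-o(1)$.
We remove both the error term and the assumption on the size, and show that $\frac12$ is the right constant.
Say that a finite subgroup $H$ of $\GL_{2^k}(\mathbb C)$ is \emph{of Clifford type}
if it has an irreducible normal $2$-subgroup $R$ such that $R/\Z(R)$ is a chief factor of $H$ of order $4^k$.

\begin{theoremX}\label{thm:C}
Let $G$ be a nontrivial finite perfect group.
The image of a nontrivial representation of degree $\D(G)$ is quasisimple or of Clifford type, and
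\[ \D(G/\Sol(G))<\D(G)^2 . \]
Hence, if $G/\Sol(G)$ is $\varepsilon$-quasirandom and $|G/\Sol(G)|\geq|G|^\varepsilon$,
then $G$ is $\frac{\varepsilon^2}2$-quasirandom.
The constant $\frac12$ cannot be increased, even if $|G|$ is required to be large in terms of $\varepsilon$.
\end{theoremX}

The first assertion is proved by the method of Feit and Tits \cite{FT78}, who studied
projective representations of extensions of a simple group; see also \cite{KL89,GT11,HL24}.

The second main theorem of \cite{BS25} classifies the $\frac15$-quasirandom groups. We go down to $\frac16$.

\begin{theoremX}\label{thm:D}
Let $G$ be a $\frac16$-quasirandom group. Then $G$ is of one of the following kinds:
\begin{enumerate}[$(a)$]
\item $G$ is quasisimple;
\item $G$ is $J_1\times J_1$, $\ON\times\ON$, the central product $3.\ON\circ3.\ON$, or $\ON\times\SL_2(2^{13})$;
\item $G/\Sol(G)$ is simple, a chief series of $G$ has exactly one noncentral abelian factor $V$,
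and the pair $(K,V)$, where $K=G/\C_G(V)$, is in Table \ref{tab:main}.
Thus $G$ is a perfect central extension of an extension, split or not, of $V$ by a quasisimple group.
\end{enumerate}
The groups in $(b)$ are $\frac16$-quasirandom, and so is every extension $V.K$ with $(K,V)$ in Table \ref{tab:main}.
\end{theoremX}

\begin{table}[ht]
\centering\small
\begin{tabular}{lllc}
\toprule
$K$ & $V$ & Conditions & $\lim\limits_{q\to\infty}\frac{\log\D(V.K)}{\log|V.K|}$\\
\midrule
$\SL_2(q)$ & $\F_q^2$ & $q\geq8$ even, or $q\geq71$ & $1/5$\\
$\PSL_2(q^2)\cong\Omega_4^-(q)$ & $\F_q^4$ & $q=4$, or $q\geq7$ & $1/5$\\
$\SL_2(q^3)$ & $\F_q^8$ & $q\geq4$ even, or $q\geq67$ & $3/17$\\
$\SL_3(q)$ & $\F_q^3$ & $q\geq3$ & $2/11$\\
$\Sp_4(q)$ & $\F_q^4$ & $q\geq8$ even & $3/14$\\
$\Sp_6(q)$ & $\F_q^6$ & $q\geq8$ even & $5/27$\\
$\Sp_6(q)$ & $\F_q^8$ (spin) & $q\geq128$ even & $5/29$\\
$G_2(q)$ & $\F_q^7$ & $q=3^f\geq9$ & $4/21$\\
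$\Alt(6)$, $\Alt(7)$ & $\F_2^4$ &&\\
$\PSL_3(4)$ & $\F_2^9$ &&\\
$\SL_4(4)$ & $\F_4^4$ &&\\
$\SL_5(2)$ & $\F_2^5$ &&\\
\bottomrule
\end{tabular}
\medskip
\caption{The pairs in Theorem \ref{thm:D}$(c)$, up to automorphisms of $K$.
The modules in the second and third rows, and $\F_2^9$, are twisted tensor products of the natural module.}
\label{tab:main}
\end{table}

The value $\frac16$ is a natural barrier, because the products $\SL_2(2^f)\times\SL_2(2^f)$ approach it from below.
The words ``split or not'' are needed already at $\frac15$.
Indeed, case $(b)$ of \cite[Theorem B]{BS25} has to be enlarged by a nonsplit extension (Example \ref{exNonsplit}).
For smaller $\varepsilon$ we do not classify the groups $\Op_p(X_p)$ that occur,
but we can say which exponents do.

\begin{corollaryX}\label{cor:E}
The limits of $\log\D(G_n)/\log|G_n|$, over sequences of finite groups with $|G_n|\to\infty$, form the set
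\[ \left[0,\tfrac3{14}\right]\cup\left\{\tfrac5{21},\tfrac14,\tfrac27,\tfrac3{10},\tfrac13\right\} . \]
\end{corollaryX}

The proofs rest on one estimate, Proposition \ref{propKey}.
If a solvable normal subgroup acts noncentrally on a chief factor $V$,
then either $\dim V\geq\D(G)$, or $V$ is a tensor product $U\otimes W$.
In the second case quasirandomness bounds both $\dim U$ and $|W|$ from below, and $|V|=|W|^{\dim U}$.
This estimate does not use the classification of the finite simple groups.
The classification enters through the Schreier conjecture and the published tables of small representations.

Section \ref{sec2} contains the preliminary lemmas and the results that we quote.
Section \ref{sec3} constructs the groups which show that the theorems are sharp,
and the proofs are in Section \ref{sec4}.
The numerical data on simple groups are gathered in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

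\subsection{Representations of minimal degree}

All groups are finite. As in \cite{BS25}, the \emph{quasirandom degree} of $G$ is $\qd(G)=\log\D(G)/\log|G|$.
We use freely that $\D(G)\leq\D(G/N)$ for every proper normal subgroup $N$, that $\D(G)^2<|G|$,
and that $\D(G)>1$ exactly when $G$ is perfect.

\begin{lemma}\label{lemBasic}
Let $G$ be a nontrivial perfect group.
\begin{enumerate}[$(i)$]
\item If $G$ acts nontrivially on a set $\Omega$, then $\D(G)<|\Omega|$.
\item A nontrivial representation of degree $\D(G)$ is primitive.
\item If $A$ is an abelian normal subgroup with $[A,G]=A$, then $\D(G)=\D(G/A)$.
\item If $G$ has an irreducible complex projective representation of degree $d>1$, then $\D(G)<d^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(i)$, remove a trivial summand from the permutation representation.
A system of imprimitivity for a representation of degree $\D(G)$ has at most $\D(G)$ blocks,
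so $(ii)$ follows from $(i)$.
In a primitive representation $A$ acts by scalars, so $A=[A,G]$ lies in the kernel; this gives $(iii)$.
For $(iv)$, let $G$ act by conjugation on the $d\times d$ matrices of trace zero.
\end{proof}

\subsection{Semisimple groups}

A group is semisimple if and only if it is perfect and its quotient by the center is a direct product
of nonabelian simple groups \cite[Section 31]{Asc00}. The trivial group counts as semisimple.
The next lemma is the three subgroups lemma applied in $G/N$.

\begin{lemma}\label{lemThree}
Let $X,Y\leq G$ with $X$ perfect, and let $N\trianglelefteq G$. If $[Y,X,X]\leq N$, then $[Y,X]\leq N$.
\end{lemma}

In particular we have Gr\"un's lemma: the second center of a perfect group equals its center.
So, in a perfect group, a normal subgroup containing only central chief factors is central.
The following is the argument of \cite[Theorem A and Remark 4.6]{BS25}, with an explicit constant.

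\begin{lemma}\label{lemTop}
If $G$ is a nontrivial perfect group with $|G|\leq60^{\D(G)}$,
then $G/\Sol(G)$ is a direct product of nonabelian simple groups.
\end{lemma}
\begin{proof}
Let $T^n$ be a nonabelian chief factor, with $T$ simple. The group $G$ permutes the $n$ factors transitively.
If $n>1$, then $n>\D(G)$ and $|G|\geq60^n$ is too large.
So $n=1$, and $G/\C_G(T)\cong T$ because $\mathrm{Out}(T)$ is solvable (the Schreier conjecture).
The centralizers of the nonabelian chief factors intersect in $\Sol(G)$.
Thus $G/\Sol(G)$ is a subdirect product of nonabelian simple groups, and so a direct product of such groups.
\end{proof}

\subsection{Normal subgroups of symplectic type}

Parts $(i)$ and $(ii)$ below are classical; compare \cite[Sections 2 and 3]{FT78}.

\begin{lemma}\label{lemSympl}
Let $H$ be a perfect group with cyclic center, all of whose abelian normal subgroups are central.
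Suppose that $\Fit(H)\neq\Z(H)$. Then $H$ has a normal $r$-subgroup $R$, for some prime $r$, such that:
\begin{enumerate}[$(i)$]
\item $\Z(R)\leq\Z(H)$, and $R/\Z(R)$ is a noncentral chief factor of $H$, of order $r^{2k}$;
\item each faithful linear character of $\Z(R)$ lies under a unique irreducible character of $R$,
which has degree $r^k$ and vanishes outside $\Z(R)$;
\item if $r$ is odd, then $\D(H)\leq\frac12(r^k+1)$;
\item if $r=2$, then either $k=2$ and $\D(H)\leq5$, or $k\geq3$ and $6\,\D(H)<4^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $R$ minimal among the noncentral normal subgroups of $H$ of prime power order.
Then $\Z(R)=R\cap\Z(H)$, and $R/\Z(R)$ is a chief factor by minimality. It is noncentral by Gr\"un's lemma.
Since $R/\Z(R)$ is elementary abelian and $\Z(R)$ is cyclic, the commutator map is a nondegenerate
$H$-invariant alternating form on $R/\Z(R)$ with values in a group of order $r$.
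This gives $(i)$, together with a nontrivial homomorphism $H\to\Sp_{2k}(r)$.

Let $\theta$ be an irreducible character of $R$ over a faithful character $\lambda$ of $\Z(R)$.
Each $x\in R\setminus\Z(R)$ is conjugate to $xz$ for some $1\neq z\in\Z(R)$.
So $\theta(x)=\lambda(z)\theta(x)$ and $\theta(x)=0$. Now $(ii)$ follows from $\langle\theta,\theta\rangle=1$.

For odd $r$, the Weil representation of $\Sp_{2k}(r)$ is faithful, and is the sum of two representations
of degrees $\frac12(r^k\pm1)$ \cite{Ger77}. This gives $(iii)$.
Finally, $\Sp_2(2)$ is solvable, $\Sp_4(2)\cong\Sym(6)$ has a faithful representation of degree $5$,
and for $k\geq3$ the simple group $\Sp_{2k}(2)$ has an irreducible representation of degree
$\frac16(2^k-1)(2^k-2)$ \cite{TZ96}. This gives $(iv)$.
\end{proof}

\subsection{Modular representations of groups of Lie type}

We write $\PSU_n(q)\leq\PSL_n(q^2)$, and ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$ with $q$ an odd power of the characteristic.

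\begin{theorem}[\cite{LS74,SZ93}]\label{thLS}
Let $L$ be a simple group of Lie type in characteristic $p$.
A nontrivial projective representation of $L$ over a field of characteristic different from $p$
has degree at least the number $e(L)$ given in \cite[Table 5.3.A]{KL90}.
\end{theorem}

\begin{remark}\label{remEight}
If $\D(L)>196883$, then such a representation has degree at least $\D(L)/8$.
Indeed, for $L\neq G_2(3^f)$, comparison with the values of $\D(L)$ in \cite{TZ96,Lub01a} shows that $\D(L)<3e(L)$.
For $L=G_2(3^f)$ the degree is at least $\D(L)-1$; see \cite{Tie03} or \cite[Table 1]{BS25}.
\end{remark}

The next statement is a consequence of Steinberg's tensor product theorem.

\begin{theorem}[{\cite[Proposition 5.4.6 and Remark 5.4.7]{KL90}}]\label{thSt}
Let $K$ be quasisimple, with $L=K/\Z(K)$ of Lie type over $\F_q$ in characteristic $p$.
Let $V$ be a faithful irreducible $\F_pK$-module.
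\begin{enumerate}[$(i)$]
\item If $L$ is untwisted, then $\End_K(V)=\F_{q_0}$ with $q=q_0^t$, and
$V\otimes_{\F_{q_0}}\overline{\F}_p\cong M\otimes M^{(q_0)}\otimes\dots\otimes M^{(q_0^{t-1})}$
for an irreducible module $M$ of the simply connected group. So $|V|=q^{m^t/t}$, where $m=\dim M$.
\item In all cases $|V|\geq q^{m_0}$, where $m_0$ is the least degree of a nontrivial projective representation
of $L$ in characteristic $p$. If $L=\PSU_3(q)$, then $|V|\geq q^6$.
\end{enumerate}
\end{theorem}

\section{Quasirandom groups of Clifford and affine type}\label{sec3}

For $k\geq5$, let $N_k$ be the automorphism group of the Barnes--Wall lattice of rank $2^k$.
This subgroup of $\GL_{2^k}(\mathbb Z)$ has an absolutely irreducible extraspecial normal subgroup
$E\cong2_+^{1+2k}$, and $N_k/E\cong\Omega_{2k}^+(2)$ acts naturally on $E/\Z(E)$ \cite{NRS01}.
In particular $[E,N_k]=E$ and $N_k$ is perfect. We begin with the groups that mark the end of the range in Theorem \ref{thm:A}.

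\begin{example}\label{exSharp}
Let $n\geq6$ be even. Reducing the lattice modulo $3$, we obtain an irreducible action of
\[ H=(N_k\times\SL_n(3))/\langle(-1,-1)\rangle \qquad\text{on}\qquad V=\F_3^{2^k}\otimes\F_3^n . \]
Let $G=V\rtimes H$. This group is perfect, and $\D(G)=\D(H)$ by Lemma \ref{lemBasic}$(iii)$.
The subgroup $[\Sol(G),G]$ contains $E$, which acts nontrivially on the chief factor $V$.
So $[\Sol(G),G]\nleq\Fit(G)$, and $G/\Fit(G)$ is not semisimple.
The decomposition in Theorem \ref{thm:A} does not exist either,
since it would give $[\Sol(G),G]\leq\prod_p\Op_p(X_p)$.

By \cite{TZ96} we have $\D(\SL_n(3))=\frac12(3^n-3)$ and
\[ \D(\Omega_{2k}^+(2))=d_k:=\tfrac13(2^k-1)(2^{k-1}-1) . \]
An irreducible representation of $H$ that is nontrivial on $\SL_n(3)$ has degree at least $\frac12(3^n-3)$.
The others are the representations of $N_k/\Z(E)$, and $\D(N_k/\Z(E))=d_k$ by Lemma \ref{lemBasic}$(iii)$.

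As $\log9/\log4$ is irrational, we can let $n,k\to\infty$, with $n$ even, so that $3^{n+1}/4^k$ tends to $1$ from above.
Then $\frac12(3^n-3)\geq d_k$, so $D=\D(G)=d_k$. Moreover,
\[ 2^k=\sqrt{6D}+O(1),\qquad 3^n=(2+o(1))D,\qquad \log|H|=O(\log^2D) . \]
It follows that $|G|=(3^n)^{2^k}|H|=((2+o(1))D)^{\sqrt{6D}}$.
\end{example}

\begin{example}\label{exHalf}
Fix $m\geq4$ and $\varepsilon=\frac1{m+2}$. Let $q=2^f$ be large, and $k=mf$.
Restriction of scalars embeds $L=\Omega_{2m}^+(q)$ irreducibly in $\Omega_{2k}^+(2)$.
Its preimage $N$ in $N_k$ is perfect, and $\D(N)\leq2^k=q^m$.
On the other hand $|L|=q^{2m^2-m+o(1)}$ and $\D(L)=q^{2m-3+o(1)}$ by \cite{TZ96}, so $L$ is $\varepsilon$-quasirandom.

Let $U=E/\Z(E)$, and let $G=U^t\rtimes N$, with $t$ maximal subject to $|G|\leq|L|^{1/\varepsilon}$.
Then $G$ is perfect, $G/\Sol(G)\cong L$, and $|G|>|L|^{m+2}q^{-2m}$. Therefore
\[ \limsup_{q\to\infty}\frac{\qd(G)}{\varepsilon^2}\leq\frac{(m+2)^2}{2m^2+3m-4} , \]
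and the right side tends to $\frac12$ as $m\to\infty$.
\end{example}

\begin{example}\label{exNonsplit}
Let $q=2^f\geq4$ and $R=4\circ2^{1+4f}$.
The automorphisms of $R$ that centralize $\Z(R)$ form an extension of $\F_2^{4f}$ by $\Sp_{4f}(2)$,
which embeds in $\PGL_{q^2}(\mathbb C)$ (see \cite{Gri73} and \cite[Section 2]{FT78}).
The preimage $G$ of $\Sp_4(q)\leq\Sp_{4f}(2)$ is an extension of $\F_q^4$ by $\Sp_4(q)$.
It does not split, because $q^2<\frac12q(q-1)^2=e(\Sp_4(q))$.

By Lemma \ref{lemBasic}$(iii)$, $G$ has the same quasirandom degree as $\F_q^4\rtimes\Sp_4(q)$.
So it is $\frac15$-quasirandom for $q\geq64$.
Since $\Z(G)=1$, it is not a central extension of the split group, and it should be added to \cite[Theorem B]{BS25}.
The argument given there identifies the module and the quotient, but not the extension class.
\end{example}

\begin{example}\label{exInterval}
Let $q=2^f\geq4$, and let $W=\F_q^{2m+1}$ be the orthogonal module for $K=\mathrm O_{2m+1}(q)\cong\Sp_{2m}(q)$.
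The radical $W_0$ of the polar form has order $q$ and is centralized by $K$.
The reflections in the nonsingular vectors outside $W_0$ show that $[W,K]=W$.

Take any additive subgroup $A$ of $W_0$, of index $q^\tau$ say, and let $G=(W/A)\rtimes K$.
Then $G$ is perfect, $|G|=q^{2m+\tau}|K|$, and $\D(G)=\D(K)$ by Lemma \ref{lemBasic}$(iii)$.
Here $\tau$ can be any multiple of $1/f$ in $[0,1]$.
As $q\to\infty$, we have $\qd(G)=\frac1{5+\tau}+o(1)$ for $m=1$, and $\qd(G)=\frac3{14+\tau}+o(1)$ for $m=2$.
So every number in $[\frac16,\frac3{14}]$ is a limit of quasirandom degrees.
The groups $\SL_2(2^a)\times\SL_2(2^b)$ with $a\leq b$ have quasirandom degree $\frac a{3(a+b)}+o(1)$,
and they give $[0,\frac16]$.
\end{example}

\section{Proof of the main theorems}\label{sec4}

\subsection{Proof of Theorem \ref{thm:A}}

We use the increasing function
\[ B(D)=\min\{3^D,(2D)^{\sqrt{6D}}\} . \]

\begin{proposition}\label{propKey}
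Let $H$ be a nontrivial perfect group, and let $V$ be a faithful irreducible $\F_pH$-module.
If $|V|<B(\D(H))$, then $\Sol(H)=\Z(H)$.
\end{proposition}
\begin{proof}
Let $D=\D(H)$, and suppose that $\Sol(H)\neq\Z(H)$.
Since $\Fit(H)$ contains its centralizer in $\Sol(H)$, we have $\Fit(H)\neq\Z(H)$.

We first show that every abelian normal subgroup $A$ of $H$ is central.
Let $V_1,\dots,V_n$ be the homogeneous components of $V$ as an $\F_pA$-module; $H$ permutes them transitively.
If $n>1$, then $n>D$ and $A$ acts nontrivially on each $V_i$. So $|V_i|\geq3$ and $|V|>3^D$, a contradiction.
Hence $n=1$ and $A$ is cyclic. Then $H/\C_H(A)$ is abelian, and therefore trivial.

As $\Z(H)$ is cyclic, Lemma \ref{lemSympl} provides a normal $r$-subgroup $R$ with $|R:\Z(R)|=r^{2k}$.
We have $r\neq p$, because $\Op_p(H)=1$. View $V$ as a vector space over the field $F=\End_H(V)$.
The group $\Z(R)$ acts faithfully by scalars, so $|F|\geq3$.
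By Lemma \ref{lemSympl}$(ii)$, all the absolutely irreducible constituents of $R$ on $V$ have the same
Brauer character $\theta$, which is an $H$-invariant ordinary character of degree $r^k$.
The corresponding traces lie in $F$, and $F$ is finite, so $\theta$ is afforded by an $FR$-module $U$. Thus
\[ V=U\otimes_FW,\qquad |V|=|W|^{r^k} , \]
where $R$ acts on the first factor only.
The group $H$ normalizes the algebra $\End_F(U)\otimes1$ spanned by $R$.
By the Skolem--Noether theorem, each element of $H$ is a tensor product of an element of $\GL(U)$ and one of $\GL(W)$.
This gives a projective representation $H\to\PGL(W)$, which is irreducible because $V$ is.
Let $w=\dim_FW$. Since $3^{wr^k}\leq|V|<3^D$, we have
\begin{equation}\label{eqDim}
wr^k<D .
\end{equation}

Suppose that $w=1$. We claim that $\theta$ extends to an ordinary character of $H$.
By \cite[Corollary 11.31]{Isa76}, it is enough to extend $\theta$ to $P$ whenever $P/R$ is a Sylow subgroup of $H/R$.
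If $P$ is a $p'$-group, the Brauer character of $V$ restricts to such an extension.
Otherwise $|P:R|$ is a power of $p$, so it is coprime to $|R|$, and \cite[Corollary 8.16]{Isa76} applies.
The claim gives $D\leq r^k$, against \eqref{eqDim}.

So $w\geq2$. By \eqref{eqDim} and Lemma \ref{lemSympl}$(iii)$--$(iv)$, we must have $r=2$, $k\geq3$ and $2^k>\sqrt{6D}$.
Moreover, $H$ acts nontrivially on the set of one-dimensional subspaces of $W$, so
\[ D<\frac{|W|-1}{|F|-1}<\frac{|W|}2 . \]
We conclude that $|V|=|W|^{2^k}>(2D)^{\sqrt{6D}}$, which is the final contradiction.
\end{proof}

\begin{theorem}\label{thAllD}
If $G$ is a nontrivial perfect group with $|G|\leq B(\D(G))$, then $G/\Fit(G)$ is semisimple.
\end{theorem}
\begin{proof}
Let $V$ be a noncentral abelian chief factor of $G$, and $H=G/\C_G(V)$.
Then $|V|<|G|\leq B(\D(H))$, so $[\Sol(G),G]$ centralizes $V$ by Proposition \ref{propKey}.
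It also centralizes the central and the nonabelian chief factors.
As $\Fit(G)$ is the intersection of the centralizers of all the chief factors, we obtain
\begin{equation}\label{eqSolF}
[\Sol(G),G]\leq\Fit(G) .
\end{equation}
The result now follows from Lemma \ref{lemTop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The last sentence of the theorem follows from Example \ref{exSharp}, and from the fact that the Monster
has order less than $196883^{11}$ \cite{ATLAS}. Now let $G$ satisfy the hypotheses.
The function $\sqrt{6D}\log_2(2D)/D$ is decreasing in our range, and it is less than $0.103$ at $D=196884$. Hence
\begin{equation}\label{eqSmall}
|G|\leq(2D)^{\sqrt{6D}}<2^{D/8} .
\end{equation}
So Theorem \ref{thAllD} applies: $G/\Fit(G)$ is semisimple and \eqref{eqSolF} holds.

Let $L$ be a simple factor of $G/\Sol(G)$, so that $\D(L)\geq D$.
Then $L$ is neither sporadic nor the Tits group, since these have $\D(L)\leq196883$.
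If $L=\Alt(n)$, then $n>D$, against \eqref{eqSmall}.
So $L$ is of Lie type, and it is too large to be of Lie type in two different characteristics.

Let $V$ be an abelian chief factor of $G$, of order a power of $r$.
The group $G/\C_G(V)$ is a quotient of $G/\Fit(G)$, so it is semisimple.
If one of its components had characteristic different from $r$,
then Remark \ref{remEight} would give $|V|\geq2^{D/8}$, against \eqref{eqSmall}. Therefore
\begin{equation}\label{eqChar}
\text{all the components of $G/\C_G(V)$ have characteristic $r$.}
\end{equation}

For a prime $p$, consider the preimage in $G$ of the product of the simple factors of $G/\Sol(G)$ of characteristic $p$,
and let $X_p$ be the last term of its derived series. Then $X_p$ is perfect and normal in $G$,
and $X_p/\Sol(X_p)$ is isomorphic to that product. The quotient $G/\prod_pX_p$ is solvable and perfect, so $G=\prod_pX_p$.

Let $r\neq p$, and let $V$ be a chief factor of $G$ inside $\Op_r(G)$.
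By \eqref{eqChar}, the image of $X_p$ in $G/\C_G(V)$ has no nonabelian composition factor, so it is trivial.
Thus $X_p$ stabilizes a series of $\Op_r(G)$, and induces an $r$-group of automorphisms on it.
Being perfect, $X_p$ centralizes $\Op_r(G)$. Writing $\Fit(G)=\Op_p(G)\times Q_p$, we have shown that $[X_p,Q_p]=1$.

By \eqref{eqSolF},
\[ [\Sol(X_p),X_p]\leq\Fit(G)\cap X_p=\Op_p(X_p)\times(Q_p\cap X_p) , \]
and the last factor is central in $X_p$. Lemma \ref{lemThree} now gives $[\Sol(X_p),X_p]\leq\Op_p(X_p)$.
So $X_p/\Op_p(X_p)$ is semisimple, with components of characteristic $p$.

It remains to prove that $Y=[X_p,X_r]$ is trivial for $r\neq p$. We apply Lemma \ref{lemThree} three times.
First, $Y\leq\Sol(G)$, so $[Y,X_r]\leq\Fit(G)$ by \eqref{eqSolF}, and hence $Y\leq\Fit(G)$.
Next, $X_r$ centralizes $\Op_p(G)$, so $[Y,X_r]\leq Q_p$, and hence $Y\leq Q_p$.
Finally $[Y,X_p]=1$, and hence $Y=1$.
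\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $D=\D(G)\geq|G|^\varepsilon$. Then $D>196883$ and $\sqrt{6D}>1/\varepsilon$,
so $|G|\leq D^{1/\varepsilon}\leq(2D)^{\sqrt{6D}}$ and Theorem \ref{thm:A} applies.
The only simple groups with $|L|\leq\D(L)^3$ are $J_1$ and $\ON$ \cite[Corollary D]{BS25}.
So each simple factor of $G/\Sol(G)$ has order greater than $D^3$, and there are fewer than $\frac1{3\varepsilon}$ of them.

For the class we use the counting idea of \cite[Section 2]{Sab26}.
Let $1=Z_0<\dots<Z_c=\Fit(G)$ be the upper central series of $\Fit(G)$.
If $G$ centralized both $Z_{i+1}/Z_i$ and $Z_{i+2}/Z_{i+1}$, then $Z_{i+2}/Z_i$ would be central in $G/Z_i$
by Gr\"un's lemma, giving $Z_{i+2}=Z_{i+1}$.
So $G$ acts nontrivially on at least $\lfloor c/2\rfloor$ of the factors, and each of these has order greater than $D$.
Hence $D^{3+\lfloor c/2\rfloor}<|G|\leq D^{1/\varepsilon}$, and $c<2/\varepsilon$.
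A nilpotent group of class $c\geq1$ has derived length at most $\log_2c+1$,
and $\Sol(G)/\Fit(G)$ is abelian by \eqref{eqSolF}. The last bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Let $D=\D(G)$, and let $H\leq\GL_D(\mathbb C)$ be the image of a nontrivial representation of degree $D$.
Then $\D(H)=D$, and $H$ is primitive by Lemma \ref{lemBasic}$(ii)$.

We claim that every noncentral normal subgroup $N$ of $H$ is irreducible.
By primitivity, the representation restricts to $N$ as a sum of $d_2$ copies of an irreducible representation
of degree $d_1$, and $d_1>1$ because $N$ is not scalar.
By Clifford theory, $H$ has irreducible projective representations of degrees $d_1$ and $d_2$.
If $d_2>1$, then Lemma \ref{lemBasic}$(iv)$ gives $D<\min\{d_1,d_2\}^2\leq d_1d_2=D$.
This proves the claim. In particular, the abelian normal subgroups of $H$ are central.

\smallskip\noindent\textsc{Suppose that $H$ has a component $K$.}
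Let $n$ be the number of components. Their product is irreducible, so $2^n\leq D$.
By Lemma \ref{lemBasic}$(i)$, $H$ normalizes each of them. Thus $K$ is irreducible and $\C_H(K)=\Z(H)$.
By the Schreier conjecture $H=K\Z(H)$, so $H=K$ is quasisimple.
Lemma \ref{lemBasic}$(iv)$ gives $\D(H/\Z(H))<D^2$, and $H/\Z(H)$ is a quotient of $G/\Sol(G)$.

\smallskip\noindent\textsc{Suppose that $H$ has no components.}
Then $\Fit(H)$ contains its centralizer, so $\Fit(H)\neq\Z(H)$. Let $R$ be given by Lemma \ref{lemSympl}.
Since $R$ is irreducible, we have $D=r^k$, and Lemma \ref{lemSympl}$(iii)$ forces $r=2$. So $H$ is of Clifford type.

Let $S\neq1$ be the permutation group induced by $H$ on the $D^2$ elements of $R/\Z(R)$.
Let $L$ be a simple quotient of $S$, and let $S_0\leq S$ be minimal among the subgroups that map onto $L$.
Some point stabilizer in $S_0$ is a proper subgroup. By minimality, its image in $L$ is a proper subgroup,
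of index at most $D^2$. So $\D(L)<D^2$, and $L$ is a quotient of $G/\Sol(G)$.

\smallskip
In both cases $\D(G/\Sol(G))<D^2$. Under the further hypotheses of the theorem, this gives
$D^2>|G/\Sol(G)|^\varepsilon\geq|G|^{\varepsilon^2}$.
Example \ref{exHalf} shows that $\frac12$ cannot be increased. \qed

\begin{remark}\label{remCong}
Let $p\geq5$ be prime and $G=\SL_2(\mathbb Z/p^n\mathbb Z)$, a family considered in \cite[Section 2]{Sab26}.
This perfect group has no quotient of Clifford type, so $\D(G)=\D(\SL_2(p))=\frac12(p-1)$ by Theorem \ref{thm:C}.
For large $p$ it is $\varepsilon$-quasirandom with $\varepsilon=\frac1{3n+1}$.
The subgroup $\Op_p(G)$ has class $n-1$ and derived length $\lceil\log_2n\rceil\geq\log_2(1/\varepsilon)-2$.
This justifies the comment after Corollary \ref{cor:B}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:D}}

For a nonabelian simple group $L$, we set
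\[ s(L)=\D(L)^6/|L| . \]
We first determine the modules that are small enough to occur.

\begin{lemma}\label{lemList}
Let $K$ be quasisimple, $L=K/\Z(K)$, and let $V$ be a faithful irreducible $\F_pK$-module.
Then $|K||V|\leq\D(K)^6$ if and only if $(K,V)$ is in Table \ref{tab:main}. In that case $s(L)<|V|^2$.
\end{lemma}
\begin{proof}
Suppose that $|K||V|\leq\D(K)^6$. Then $|V|\leq s(L)$.
Since $|V|>\D(K)$, we also have $|L|<\D(L)^5$, so $L$ is in Table \ref{tab:Lie} or Table \ref{tab:small}.

\smallskip\noindent\textsc{$L$ is in Table \ref{tab:small}.}
The table leaves only $\Alt(6)$ and $\Alt(7)$, with $|V|\leq43$.
By \cite{JLPW95}, $K$ is simple and $V=\F_2^4$.

\smallskip\noindent\textsc{$L$ is in Table \ref{tab:Lie}, and $p\nmid q$.}
By Theorem \ref{thLS} we have $|V|\geq2^{e(L)}$, and $|V|\geq3^{e(L)}$ if $q$ is even.
This exceeds $s(L)$, except in three cases.
For $L=\PSL_2(13)$ we have $s(L)<108$ and $e(L)=6$.
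For $L=\PSL_3(3)$ we have $s(L)<532$ and $e(L)=8$.
In both cases $V=\F_2^n$ with $n\leq9$, which is impossible because $13$ does not divide $|\GL_9(2)|$.
For $L=\PSL_3(4)$ we have $s(L)<3175$. By \cite{JLPW95}, the only candidate is $V=\F_3^6$ with $K=2.L$.
Here $\D(K)=10$ and $|K||V|>10^6$.

\smallskip\noindent\textsc{$L$ is in Table \ref{tab:Lie}, and $p\mid q$.}
The third and fourth columns of the table exclude the twisted groups, $F_4(q)$, and $G_2(q)$ with $3\nmid q$.
For the other groups we write $|V|=q^{m^t/t}$ as in Theorem \ref{thSt}$(i)$.
The possible dimensions $m$ are in \cite{Lub01b}, and the bound on $s(L)$ leaves the following pairs:
\[
\begin{array}{ll|ll}
L&(m,t)&L&(m,t)\\ \hline
\PSL_2(q)&(2,1),\ (2,2),\ (2,3)&\Sp_4(q)&(4,1)\\
\PSL_3(q)&(3,1),\ (3,2)&\Sp_6(q)&(6,1),\ (8,1)\\
\PSL_4(q)&(4,1)&G_2(3^f)&(7,1)\\
\SL_5(2)&(5,1)&&
\end{array}
\]
In each case the module determines $K$, and it remains to solve $|K||V|\leq\D(K)^6$ for $q$.

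For $\PSL_2(q)$ with $q$ even, we have $\D(K)=q-1$.
For $q$ odd, we have $K=\SL_2(q)$ and $\D(K)=\frac12(q-1)$ if $t$ is odd,
while $K=\PSL_2(q)$ and $\D(K)=\frac12(q+1)$ if $t=2$.
This gives the first three rows of Table \ref{tab:main}, where $q$ stands for our $q_0$.

For $\PSL_3(q)$ we have $\D(K)=q^2+q$, and the inequality always holds if $t=1$.
If $t=2$, then $q$ is a square and $q^{9/2}\leq s(L)$, so $q\in\{4,16\}$.
For $q=4$ the center of $\SL_3(4)$ acts trivially, and we obtain $(\PSL_3(4),\F_2^9)$.
For $q=16$ it acts faithfully, and $3\cdot4^9>s(L)$.

For $\PSL_4(q)$ we have $K=\SL_4(q)$. The case $q=3$ fails because $s(L)<51$.
For $q\geq4$ the inequality reads $q^4(q^2-1)(q^3-1)(q^4-1)\leq(q^2+q+1)^6$, and it holds only for $q=4$.

In the remaining cases $K=L$, and the inequality is $|V|\leq s(L)$.
It holds for $\SL_5(2)$ and for $G_2(3^f)$ with $f\geq2$.
For the natural modules of $\Sp_4(q)$ and $\Sp_6(q)$ it holds exactly when $q\geq8$,
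and for the spin module exactly when $q\geq128$.

\smallskip
These computations also show that each pair in Table \ref{tab:main} satisfies the inequality.
The bound $s(L)<|V|^2$ can be read from Tables \ref{tab:Lie} and \ref{tab:small}.
\end{proof}

We now prove the theorem. Let $G$ be $\frac16$-quasirandom, with $D=\D(G)$ and $S=\Sol(G)$.
Since $|G|\leq D^6\leq60^D$, Lemma \ref{lemTop} gives $G/S=L_1\times\dots\times L_n$ with each $L_i$ simple.
We have $|L_i|>D^2$, so $n\leq2$.

\medskip\noindent\textsc{The case $n=1$.}
Write $L=L_1$, and note that $|S|\leq s(L)$. Consider a chief series of $G$ through $S$.
If all its factors inside $S$ are central, then $S$ is central and $G$ is quasisimple.
Otherwise, let $V=A/A_0$ be the highest noncentral factor inside $S$.
Then $S/A$ is central in $G/A$, so $G/A$ is quasisimple, and so is its quotient $K=G/\C_G(V)$.
As $|K||V|\leq|G|\leq\D(K)^6$, Lemma \ref{lemList} shows that $(K,V)$ is in Table \ref{tab:main}.

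Suppose that $V'$ is another noncentral factor inside $S$. Then
\[ |V'|\leq\frac{D^6}{|L||V|}<D^3\leq B(D) . \]
By Proposition \ref{propKey}, $G/\C_G(V')$ is quasisimple, with simple quotient $L$.
Lemma \ref{lemList} applies to both $V$ and $V'$, and gives $|V||V'|>s(L)\geq|S|$, which is absurd.
So $V$ is the only noncentral factor, $A_0$ is central, and we are in case $(c)$.

\medskip\noindent\textsc{The case $n=2$.}
We may assume that $|L_1|\leq D^3$. Then $L_1$ is $J_1$ or $\ON$, by \cite[Corollary D]{BS25}.

If $L_1=J_1$, then $55^3<|J_1|=175560$ forces $D=56$, and $|L_2||S|\leq56^6/|J_1|<175673$.
The only simple group of order less than $175673$ with no nontrivial representation of degree less than $56$
is $J_1$ \cite{ATLAS}. So $G=J_1\times J_1$.

If $L_1=\ON$, then $7700<D\leq10944$. Since $2.84<10944^3/|\ON|<2.85$, we obtain $|L_2||S|<2.85D^3$.
In particular $\D(L_2)>7700$ and $|L_2|<2.85\,\D(L_2)^3$.
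Tables \ref{tab:Lie} and \ref{tab:small} show that $L_2$ is $\ON$, or $\SL_2(2^f)$ with $f\geq13$.
(For odd $q$ in this range, $|\PSL_2(q)|>3.9\,\D(\PSL_2(q))^3$.)
If $f\geq14$, then $|L_2|>2.85\cdot10944^3$.
If $f=13$, then $D\leq8191$ and $1<8191^6/(|L_1||L_2|)<2$.
So $G=\ON\times\SL_2(2^{13})$, and this group is $\frac16$-quasirandom.

Finally let $L_2=\ON$. Then $|S|<2.85^2<9$, so $S$ is central by Lemma \ref{lemBasic}$(i)$.
The Schur multiplier of $\ON$ has order $3$, so $G$ is a proper quotient of $3.\ON\times3.\ON$ by a central subgroup.
The least degree of a faithful representation of $3.\ON$ is $342$ \cite{ATLAS}, so $3.\ON$ is not a quotient of $G$.
This leaves $\ON\times\ON$ and the central product.
(The two ways of identifying the centers are exchanged by an outer automorphism of one factor.)
Both groups have $\D=10944$, because $342^2>10944$, and both are $\frac16$-quasirandom, because $3<2.84^2$.

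\medskip
The group $J_1\times J_1$ is $\frac16$-quasirandom because $|J_1|<56^3$.
An extension $V.K$ with $(K,V)$ in Table \ref{tab:main} is perfect, and $\D(V.K)=\D(K)$ by Lemma \ref{lemBasic}$(iii)$.
So it is $\frac16$-quasirandom by Lemma \ref{lemList}. This completes the proof of Theorem \ref{thm:D}. \qed

\begin{remark}
We do not list the central extensions in case $(c)$ up to isomorphism,
but Theorem \ref{thm:C} decides which of them are $\frac16$-quasirandom.
Let $Q=G/[\Sol(G),G]$ be the largest quasisimple quotient.
Then $\D(G)=\min\{\D(Q),|V|^{1/2}\}$ if $G$ has a quotient of Clifford type, and $\D(G)=\D(Q)$ otherwise.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Example \ref{exInterval} gives the interval.
Suppose that $|G_n|\to\infty$ and $\qd(G_n)\to\alpha>\frac3{14}$.
For large $n$, the group $G_n$ is in case $(a)$ or $(c)$ of Theorem \ref{thm:D}.
In case $(c)$ we have $\qd(G_n)\leq\log\D(K)/\log(|K||V|)$, and $|K|$ is large with $|G_n|$.
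The last column of Table \ref{tab:main} shows that this happens only finitely often.

So we may assume that $G_n$ is quasisimple. Passing to a subsequence, its simple quotient $L$
lies in a fixed row of Table \ref{tab:Lie}, with $q\to\infty$.
The center of $G_n$ is bounded, and $\D(L)/8\leq\D(G_n)\leq\D(L)$ by Remark \ref{remEight}.
So $\alpha$ is the entry of that row in the last column.
The entries larger than $\frac3{14}$ are the five numbers in the statement, and the simple groups attain them.
\end{proof}

\appendix
\section{The $\frac15$-quasirandom simple groups}\label{app}

The values of $\D(L)$ are taken from \cite{TZ96} for the classical groups,
from \cite{Lub01a} for the exceptional groups, and from \cite{ATLAS} for the sporadic and the small groups.
Comparing them with the orders shows that every nonabelian simple group with $|L|<\D(L)^5$
appears in Table \ref{tab:Lie} or Table \ref{tab:small}.

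For the families of Lie type that are not listed, $\D(L)^5$ has smaller degree in $q$ than $|L|$.
The one exception is $\mathrm{PSp}_4(q)$ with $q$ odd, where $\D(L)=\frac12(q^2+1)$ and again $\D(L)^5<|L|$.
Small values of $q$ add only $\SL_5(2)$.
Among the groups that narrowly fail are $\Alt(8)$, $\Omega_7(3)$, $J_2$ and ${}^2F_4(2)'$,
with $\D(L)=7$, $78$, $14$ and $26$.

In Table \ref{tab:Lie}, the column $|V|$ is the bound from Theorem \ref{thSt}$(ii)$ in the defining characteristic,
and $e(L)$ is as in Theorem \ref{thLS}.
In Table \ref{tab:small}, the row $|V|$ is a lower bound for the order of a nontrivial irreducible module,
over any finite field, for any cover of $L$ \cite{JLPW95,Jan05}.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcclc}
\toprule
$L$ & $\D(L)$ & $s(L)<$ & $|V|\geq$ & $e(L)$ & $\lim\qd(L)$\\
\midrule
$\PSL_2(q)$, $q\geq8$ even & $q-1$ & $q^3$ & $q^2$ & $q-1$ & $1/3$\\
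$\PSL_2(q)$, $9\neq q\geq7$ odd & $\frac12(q\pm1)$, $q\equiv\pm1\ (4)$ & $q^3$ & $q^2$ & $\frac12(q-1)$ & $1/3$\\
$\PSL_3(q)$, $q\geq3$ & $q^2+q$ & $q^6$ & $q^3$ & $q^2-1$ ($4$ if $q=4$) & $1/4$\\
$\PSU_3(q)$, $q\geq3$ & $q^2-q$ & $q^5$ & $q^6$ & $q^2-q$ & $1/4$\\
$\PSL_4(q)$, $q\geq3$ & $q^3+q^2+q$ ($26$ if $q=3$) & $q^5$ & $q^4$ & $q^3-1$ & $1/5$\\
$\PSU_4(q)$, $q\geq3$ & $\leq q^3-q^2+q$ & $q^4$ & $q^4$ & $\frac{q^4-1}{q+1}$ ($6$ if $q=3$) & $1/5$\\
$\SL_5(2)$ & $30$ & $73$ & $2^5$ & $15$ & \\
$\Sp_4(q)$, $q\geq4$ even & $\frac12q(q-1)^2$ & $q^8$ & $q^4$ & $\frac12q(q-1)^2$ & $3/10$\\
$\Sp_6(q)$, $q\geq4$ even & $\frac12q(q-1)(q^3-1)$ & $q^9$ & $q^6$ & $\frac12q^2(q^2-1)(q-1)$ & $5/21$\\
$G_2(q)$, $3\nmid q\geq4$ & $q^3\pm1$, $q\equiv\pm1\ (3)$ & $q^5$ & $q^6$ & $q^3-q$ ($12$ if $q=4$) & $3/14$\\
$G_2(q)$, $q=3^f\geq9$ & $q^4+q^2+1$ & $q^{11}$ & $q^7$ & $q^3-q$ & $2/7$\\
$F_4(q)$, $q\geq4$ even & $\frac12q(q^3-1)^2(q^4+1)$ & $q^{15}$ & $q^{26}$ & $\frac12q^7(q^3-1)(q-1)$ & $11/52$\\
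${}^2B_2(q)$, $q\geq8$ & $(q-1)\sqrt{q/2}$ & $q^4$ & $q^4$ & $\D(L)$ ($8$ if $q=8$) & $3/10$\\
${}^2G_2(q)$, $q\geq27$ & $q^2-q+1$ & $q^6$ & $q^7$ & $q^2-q$ & $2/7$\\
${}^2F_4(q)$, $q\geq8$ & $(q^2-1)(q^3+1)\sqrt{q/2}$ & $q^8$ & $q^{26}$ & $q^4(q-1)\sqrt{q/2}$ & $11/52$\\
\bottomrule
\end{tabular}
\medskip
\caption{Groups of Lie type.}\label{tab:Lie}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccccccccc}
\toprule
$L$ & $\Alt(5)$ & $\Alt(6)$ & $\Alt(7)$ & $M_{11}$ & $M_{12}$ & $M_{22}$ & $J_1$ & $J_3$ & $Ru$ & $\ON$ & $Ly$\\
\midrule
$\D(L)$ & $3$ & $5$ & $6$ & $10$ & $11$ & $21$ & $56$ & $85$ & $378$ & $10944$ & $2480$\\
$s(L)<$ & $13$ & $44$ & $19$ & $127$ & $19$ & $194$ & $175673$ & $7509$ & $19991$ & $4\cdot10^{12}$ & $4495$\\
$|V|\geq$ & $2^4$ & $2^4$ & $2^4$ & $3^5$ & $3^6$ & $2^{10}$ & $2^{20}$ & $2^{18}$ & $2^{28}$ & $2^{45}$ & $2^{111}$\\
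\bottomrule
\end{tabular}
\medskip
\caption{Alternating and sporadic groups.}\label{tab:small}
\end{table}

\end{document}
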